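\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,geometry,cite,hyperref}

\title{Charged Primordial Black Holes in Two Dark Dimensions: Cooling, Discharge, and a Picogram Mass Window without Memory Burden}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the lifetime of primordial black holes (PBHs) charged under a bulk $U(1)$ in a theory with two dark dimensions and $M_*\sim10$ TeV. Leontaris and Prampromis estimated a lifetime proportional to $\beta^{-1/2}$, where $\beta$ measures the distance from extremality. They found survival thresholds of $\beta^{3/14}$ g for Hawking evaporation and $10^{-10.5}$ g with memory burden. We replace this estimate by a semiclassical calculation. At fixed charge, the tunnelling action for charged emission is shown to be bounded below by its extremal minimum, for every black hole mass. Analytic greybody factors show that $\beta$ sets only a cooling time, which scales as $\beta^{-4/3}$ on the brane. The lifetime is independent of $\beta$ and grows exponentially with $M^{1/3}$. We obtain it, with its prefactor, in any dimension $D\geq5$. For a charged fermion of mass $5$--$10$ TeV whose charge-to-mass ratio is $5/4$ times the extremal one, the survival threshold is $(9$--$1.3)\times10^{-12}$ g. The Weak Gravity Conjecture is satisfied, and neither memory burden nor a near-extremal initial state is needed. Adding memory burden lowers the smaller threshold only by a further factor of two to six.
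\end{abstract}

\section{Introduction}

Large extra dimensions explain the weakness of gravity by letting it spread through a bulk, while the Standard Model remains on a brane~\cite{ADD}. The Swampland program~\cite{Vafa} suggests a size for this bulk. In the Dark Dimension scenario the observed vacuum energy points to a radius of about a micron~\cite{DarkDim}. With two such dimensions the fundamental scale is $M_*\sim10$ TeV, and neutral six-dimensional (6D) black holes heavier than about $10^8$ g outlive the present age of the universe~\cite{TwoDark}.

Two mechanisms have been proposed for keeping lighter PBHs alive. The first is near-extremality, introduced for one dark dimension in~\cite{AALne}. The second is the memory burden effect~\cite{MB}, in which emission is slowed by a power $S^{-p}$ of the entropy. It was applied to extra dimensions in~\cite{AALmb,EK1}, and for $p=2$ Ettengruber and K\"uhnel found a 6D threshold of $10^{-10}$ g~\cite{EK1}. This effect goes beyond semiclassical gravity, and its consequences depend on how abruptly it sets in~\cite{Transition}.

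Leontaris and Prampromis~\cite{LP} combined the two mechanisms in six dimensions. They write the near-extremal temperature as $T=T_S\sqrt{\beta/S}$ and adopt, as an order-of-magnitude rule,
\begin{equation}\label{old}
\tau\sim\tau_S\,S^{p}\sqrt{S/\beta}\,,
\end{equation}
where $T_S$ and $\tau_S$ are the Schwarzschild temperature and lifetime. This gives $M\gtrsim\beta^{3/14}$ g for $p=0$, and their lowest quoted threshold is $10^{-10.5}$ g, for $p=2$. However, Eq.~\eqref{old} does not separate the loss of heat from the loss of charge. Neutral radiation removes only the energy above extremality, and the rest of the mass stays until the charge is emitted.

In four dimensions this separation is well understood~\cite{Gibbons,HW,Brown}. A hidden charge with heavy carriers drives a PBH towards extremality~\cite{Dai} and can make it a dark matter candidate~\cite{BO,Santiago}. We take this idea from those works and from~\cite{AALne}. Four-dimensional tunnelling rates were studied in~\cite{Tunnel}, and Rakic recently obtained the extremal rate with its prefactor beyond the small-mass limit~\cite{Rakic}. In higher dimensions the closest result is that of Cai, Chen, Kim and Sun~\cite{Cai}, who found the pair production per mode in the near-extremal throat. It contains the exponent called $B_0$ below. It does not cover hot black holes, and the throat alone does not fix the total rate~\cite{Rakic}.

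In this paper we derive three further ingredients: a bound on the discharge action at every temperature, the total extremal rate in $D$ dimensions, and the 6D cooling law. Together they determine the lifetime. As in~\cite{LP}, a mass window means the range of masses that survive until today.

Section 2 fixes the model. Section 3 treats the emission of charge, and Section 4 the emission of neutral particles. In Section 5 we combine them to find the lifetime and the mass window, with and without memory burden. Section 6 compares the results with earlier thresholds and states their limitations.

\section{Charged Black Holes in Micron-Sized Dimensions}

We consider $D=4+\mathfrak n$ dimensions and set $d=D-3$, so that two dark dimensions correspond to $d=3$. The bulk contains Einstein gravity with $8\pi G_D=M_*^{2-D}$ and a canonically normalized Maxwell field. This field must be a hidden one, because a photon confined to the brane does not source the metric below. We neglect kinetic mixing, the brane tension and the cosmological constant, and take the horizon to be much smaller than a micron.

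The Reissner--Nordstr\"om solution of mass $M$ and charge $Q>0$ is~\cite{MP}
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{d+1}^2,\qquad
f=1-2x\cosh\eta+x^2,\qquad x=\Big(\frac{r_0}{r}\Big)^{d},
\end{equation}
with $M=M_0\cosh\eta$ and electrostatic potential $\Phi=(M_0/Q)\,x$. The extremal mass $M_0$ and radius $r_0$ depend only on the charge,
\begin{equation}\label{M0}
M_0=\sqrt{\tfrac{d+1}{d}}\;M_*^{(d+1)/2}\,Q=(d+1)\,\Omega_{d+1}M_*^{d+1}r_0^{d},
\end{equation}
where $\Omega_{d+1}$ is the area of the unit sphere. Extremality corresponds to $\eta=0$ and the Schwarzschild limit to $\eta\to\infty$.

We have $f=(x_+-x)(x_--x)$ with $x_\pm=e^{\mp\eta}$. The exterior is $0<x<x_+$, and the horizon radius is $r_+=r_0e^{\eta/d}$. It is useful to define
\begin{equation}\label{L}
L(x)=\Big|\frac{dr}{dx}\Big|=\frac{r_0}{d}\,x^{-1-1/d},\qquad L_+=L(x_+)=\frac{r_+e^{\eta}}{d}.
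\end{equation}
The temperature and entropy are then
\begin{equation}\label{T}
T=\frac{\sinh\eta}{2\pi L_+}=\frac{d}{4\pi r_+}\big(1-e^{-2\eta}\big),\qquad
S=2\pi\,\Omega_{d+1}(M_*r_+)^{d+1}.
\end{equation}
Near extremality, the parameter in Eq.~\eqref{old} is therefore $\beta\sim S\eta^2$.

The charge is carried by a bulk Dirac fermion with mass $m$, charge $q$ and $g$ spin states, where $g=2$ in 5D and $g=4$ in 6D. We write
\begin{equation}
z=\frac{q/m}{Q/M_0},\qquad s=\sqrt{z^2-1},\qquad w=z-s<1,
\end{equation}
so that $q\Phi=zmx$. The Weak Gravity Conjecture~\cite{WGC} asks for a state with $z\geq1$, and we assume $z>1$. Our large parameter is
\begin{equation}\label{B0}
B_0=\frac{2\pi}{d}\,w\,m\,r_0 .
\end{equation}
We treat an isolated, non-rotating black hole semiclassically, at leading order in $1/B_0$ with $z$ fixed. The 6D scales are collected in Table~\ref{scales}.

\begin{table}[htbp]
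\centering
\begin{tabular}{ll}
\textbf{Quantity} & \textbf{Value in six dimensions}\\ \hline
Fundamental scale & $M_*=10$ TeV $=1.78\times10^{-20}$ g\\
Extremal mass & $M_0=(32\pi^2/3)\,M_*^4r_0^3$\\
Extremal radius & $r_0=81\,(M_0/{\rm g})^{1/3}$ GeV$^{-1}$\\
Evaporation time scale & $M_0r_0^2=2.4\times10^3\,(M_0/{\rm g})^{5/3}$ s\\
Age of the universe & $t_0=13.8$ Gyr $=6.6\times10^{41}$ GeV$^{-1}$
\end{tabular}
\caption{Scales used in the numerical evaluations.}
\label{scales}
\end{table}

\section{Discharge of Higher-Dimensional Black Holes}

A hot black hole can lose charge both thermally and through the Schwinger effect. To show that it keeps its charge while cooling, we need a bound that covers both processes.

\subsection{The Tunnelling Action}

Particles with the same sign of charge as the black hole are emitted at the rate~\cite{Hawking,Gibbons}
\begin{equation}\label{rate}
\Gamma=\sum_{\kappa}\int_m^\infty\frac{d\omega}{2\pi}\,
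\frac{\mathcal T_\kappa(\omega)}{e^{(\omega-zmx_+)/T}+1}.
\end{equation}
Here $\mathcal T_\kappa$ is the transmission probability, and the sum runs over spinor harmonics with Dirac eigenvalue $\pm\kappa$ on the unit sphere. In the WKB approximation each mode is suppressed by $e^{-\mathcal A}$, where
\begin{equation}\label{action}
\mathcal A=2\int_0^{x_+}\frac{L(x)\,dx}{f}
\sqrt{\Big[f\Big(m^2+\frac{\kappa^2}{r^2}\Big)-(\omega-zmx)^2\Big]_+}
+\frac{[\omega-zmx_+]_+}{T}
\end{equation}
and $[X]_+=\max(X,0)$. The first term is the barrier action and the second is the Boltzmann exponent.

Two separate barriers could invalidate this expression through resonant transmission. For $D\geq5$ there is at most one. Indeed, $\sqrt f$ is concave and decreasing in $x$, since it is the geometric mean of two positive decreasing linear functions. For $d\geq2$, the function $h=(m^2+\kappa^2x^{2/d}/r_0^2)^{1/2}$ is concave and increasing. Every term in the Leibniz expansion of $(\sqrt f\,h)''$ is therefore non-positive. Hence $\sqrt f\,h-|\omega-zmx|$ is concave, and the forbidden region, where it is positive, is an interval.

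\subsection{A Bound at Arbitrary Temperature}

We now show that for every $\eta\geq0$, every $\omega\geq m$ and every $\kappa$,
\begin{equation}\label{bound}
\boxed{\;\mathcal A\;\geq\;\frac{2\pi m r_+}{d}\,\min\{1,\,we^{\eta}\}\;\geq\;B_0\,\frac{r_+}{r_0}\;}
\end{equation}
This is an exact inequality for the action \eqref{action}. The second step follows from $w<1$. For the first we take $\eta>0$ and distinguish three cases. The extremal case follows by taking the limit.

\paragraph{Hot black holes, $\cosh\eta\geq z$.}
Here $1-zx_+\geq1-e^{-\eta}\cosh\eta=e^{-\eta}\sinh\eta$. The Boltzmann term alone gives
\begin{equation}
\mathcal A\geq\frac{m(1-zx_+)}{T}\geq2\pi mL_+e^{-\eta}=\frac{2\pi mr_+}{d}.
\end{equation}
This argument also applies to antiparticles, for which $z\to-z$, at any $\eta$.

\paragraph{Cooler black holes, $\cosh\eta<z$, at high energy.}
Define
\begin{equation}
\omega_c=m\,(z\cosh\eta-s\sinh\eta)=zmx_++mw\sinh\eta .
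\end{equation}
For $\omega\geq\omega_c$ the Boltzmann term is again sufficient:
\begin{equation}
\mathcal A\geq\frac{mw\sinh\eta}{T}=2\pi mwL_+=\frac{2\pi mr_+}{d}\,we^\eta .
\end{equation}

\paragraph{Cooler black holes at low energy, $m\leq\omega<\omega_c$.}
Dropping $\kappa^2/r^2$ can only lower $\mathcal A$. The expression under the square root then becomes the quadratic
\begin{equation}
V(x)=m^2f-(\omega-zmx)^2=-s^2m^2x^2+2m(z\omega-m\cosh\eta)\,x+m^2-\omega^2 .
\end{equation}
Its discriminant is $4m^2[(\omega-zm\cosh\eta)^2-s^2m^2\sinh^2\eta]$, which is positive for $\omega<\omega_c$. Its maximum lies at $x_v=(z\omega-m\cosh\eta)/(s^2m)$. The conditions $\omega\geq m$, $z>\cosh\eta$ and $\omega<\omega_c$ give
\begin{equation}
0<x_v<\cosh\eta-\frac zs\sinh\eta<x_+ .
\end{equation}
Since $V(0)\leq0$ and $V(x_+)\leq0$, both roots $x_1<x_2$ lie in $[0,x_+]$.

We next use the elementary integral, valid for $c\geq x_2$,
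\begin{equation}\label{elem}
\int_{x_1}^{x_2}\frac{\sqrt{(x-x_1)(x_2-x)}}{c-x}\,dx
=\pi\Big[c-\frac{x_1+x_2}{2}-\sqrt{(c-x_1)(c-x_2)}\Big].
\end{equation}
Splitting $1/f$ into partial fractions and using $\sqrt{-V(x_\pm)}=|\omega-zmx_\pm|$, we find
\begin{align}
\int_{x_1}^{x_2}\frac{\sqrt V}{f}\,dx
&=\pi\Big[-sm+\frac{|\omega-zmx_-|-|\omega-zmx_+|}{x_--x_+}\Big]\nonumber\\
&=\pi\Big[mw-\frac{[\omega-zmx_+]_+}{\sinh\eta}\Big].\label{exactint}
\end{align}
The second line uses $\omega<\omega_c<zmx_-$. Finally, $L(x)\geq L_+$ throughout the exterior. By Eq.~\eqref{T}, the barrier action is therefore at least
\begin{equation}
2\pi mwL_+-\frac{[\omega-zmx_+]_+}{T}.
\end{equation}
Adding the Boltzmann exponent cancels the last term, which establishes Eq.~\eqref{bound}.

\paragraph{The sum over modes.}
This sum contributes only a power. In the shell $2r_+\leq r\leq4r_+$ we have $1/2\leq\sqrt f\leq1$. If $\kappa\geq16r_+(\omega+zm)$, then $\sqrt f\,\kappa/r\geq2|\omega-zmx|$ there, and the shell contributes at least $\sqrt3\,\kappa\ln2>\kappa$ to $\mathcal A$. A mode with $\mathcal A\leq A$ must therefore satisfy
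\begin{equation}
\omega\leq zm+AT,\qquad \kappa\leq\max\{A,\,16r_+(\omega+zm)\}.
\end{equation}
Set $B=B_0r_+/r_0$. For $A\geq B$, both $\omega r_+$ and $\kappa$ are then $O(A)$, so these modes have total measure $O(A^{d+2}/r_+)$. Summing over unit intervals of $A\geq B$ gives
\begin{equation}\label{ratebound}
\Gamma\leq{\rm const}\times\frac{B^{d+2}}{r_+}\,e^{-B},
\end{equation}
with a constant that depends only on $d$, $g$ and $z$.

\subsection{The Extremal Rate in $D$ Dimensions}

At $\eta=0$ only modes with $\epsilon=zm-\omega>0$ are emitted. In terms of $y=1-x$,
\begin{equation}
f=y^2,\qquad V=m^2y^2-(zmy-\epsilon)^2,\qquad L=\frac{r_0}{d}\Big[1+\frac{d+1}{d}\,y+O(y^2)\Big].
\end{equation}
The turning points are $y=\epsilon/[m(z\pm1)]$. Between them, Eqs.~\eqref{exactint} and \eqref{elem} give
\begin{equation}
\int\frac{\sqrt V}{y^2}\,dy=\pi\Big(zm-\sqrt{(zm)^2-m^2}\Big),\qquad
\int\frac{\sqrt V}{y}\,dy=\frac{\pi\epsilon w}{s}.
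\end{equation}
Angular momentum enters by replacing $m^2$ with $m^2+k^2$ at fixed $zm$, where $k=\kappa/r_0$. To first order in $\epsilon$ and $k^2$,
\begin{equation}\label{expand}
\mathcal A=B_0+\frac{\pi r_0}{d\,ms}\,k^2+\frac{2\pi(d+1)\,w\,r_0}{d^2s}\,\epsilon .
\end{equation}
The dominant modes have $\epsilon/m$ and $k^2/m^2$ of order $1/B_0$, so the omitted terms in $\mathcal A$ are $O(1/B_0)$. They also have $\kappa\sim\sqrt{B_0}\gg1$, which allows us to replace the angular sum by $g\,\Omega_{d+1}r_0^{d+1}\int d^{d+1}k/(2\pi)^{d+1}$. Integrating over $k$ and $\epsilon$ yields
\begin{equation}\label{Gamma0}
\Gamma_0=g\,\Omega_{d+1}r_0^{d+1}\Big(\frac{d\,ms}{4\pi^2r_0}\Big)^{\frac{d+1}{2}}
\frac{d^2s}{4\pi^2(d+1)\,w\,r_0}\;e^{-B_0}
\;\xrightarrow{\;D=6\;}\;\frac{27g}{32\pi^4}\,\frac{s^3}{w}\,m^2r_0\,e^{-B_0}.
\end{equation}

There are two independent checks of the prefactor.
\begin{itemize}
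\item For $d=1$ it is $gms^2/(8\pi^3w)$. This agrees with the four-dimensional rate in Eq.~(1.5) of~\cite{Rakic}, where $g=1$.
\item For $D=6$ and $z\gg1$, one can integrate the local Schwinger rate $g(qE)^3e^{-\pi m^2/qE}/(2\pi)^5$ over the exterior, with $qE=3zmr_0^3/r^4$. The emitting layer has thickness $r_0/4B_0$, and the result is $27gz^4m^2r_0e^{-B_0}/16\pi^4$. This agrees with Eq.~\eqref{Gamma0}, since $s^3/w\to2z^4$.
\end{itemize}

\section{Cooling of 6D Near-Extremal Black Holes}

We now take $D=6$ and $\eta\ll1$, for which
\begin{equation}
T\simeq\frac{3\eta}{2\pi r_0},\qquad E=M-M_0\simeq\tfrac12M_0\eta^2 .
\end{equation}
Thermal quanta have $\omega r_0\ll1$. Their greybody factors follow from the standard matching of a throat solution, a static solution and a flat-space wave~\cite{Page}, at fixed $u=\omega/2\pi T$. Earlier calculations treat neutral higher-dimensional black holes~\cite{KMR}, scalar emission by charged ones~\cite{JP}, and near-extremal black holes in four dimensions~\cite{BK,Brown}. Brane fields propagate in the metric \eqref{metric} with $d\Omega_4^2$ replaced by $d\Omega_2^2$.

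We use the tortoise coordinate $d\rho=dr/f$ and a coordinate $\chi$ defined by
\begin{equation}\label{chi}
\frac1x=\cosh\eta+\sinh\eta\cosh\chi,\qquad\text{so that}\qquad \frac{dr}{r\sqrt f}=\frac{d\chi}{3}.
\end{equation}
In the throat, where $1-x\ll1$, we have $\cosh\chi\simeq(1-x)/\eta$ and $2\pi T\rho\simeq\ln\tanh(\chi/2)$.

\subsection{Brane Fermions}

The $j=1/2$ modes of a massless Weyl fermion obey
\begin{equation}
\Big(\partial_\rho-\frac{\sqrt f}{r}\Big)\psi_1=\omega\psi_2,\qquad
\Big(\partial_\rho+\frac{\sqrt f}{r}\Big)\psi_2=-\omega\psi_1 .
\end{equation}
In the throat, the combinations $\psi_\pm=(\psi_1\pm i\psi_2)/2$ satisfy $(\partial_\chi\pm iu/\sinh\chi)\psi_\pm=\psi_\mp/3$. The solution that enters the horizon with unit amplitude is
\begin{equation}
\psi_+=\big(\tanh\tfrac\chi2\big)^{-iu}\,{}_2F_1\big(-\tfrac13,\tfrac13;\tfrac12-iu;-\sinh^2\tfrac\chi2\big).
\end{equation}
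At large $\chi$ it gives
\begin{equation}
\psi_1\to C_F\,e^{\chi/3},\qquad C_F=\frac{\Gamma(\frac12-iu)\,\Gamma(\frac56)}{\sqrt\pi\;\Gamma(\frac56-iu)}.
\end{equation}
By Eq.~\eqref{chi}, $\psi_1=e^{\chi/3}$ is an exact static solution in the whole exterior. For $r\gg r_0$ it tends to $(2/\eta)^{1/3}r/r_0$. We match it to the flat-space solution $\psi_1=\alpha\sin\omega r$, whose incoming amplitude is $|\alpha|/2$. The transmission probability $4/|\alpha|^2$ is
\begin{equation}\label{TF}
\mathcal T_F=4(\omega r_0)^2\Big(\frac\eta2\Big)^{2/3}\cosh(\pi u)\,
\frac{|\Gamma(\frac56+iu)|^2}{\Gamma(\frac56)^2}.
\end{equation}
There are four such modes, counting antiparticles. The power per Weyl field is thus
\begin{equation}\label{PF}
P_F=4\int_0^\infty\frac{d\omega}{2\pi}\frac{\omega\,\mathcal T_F}{e^{\omega/T}+1}=c_F\,\frac{\eta^{14/3}}{r_0^2},
\end{equation}
where
\begin{equation}
c_F=\frac{324}{2^{2/3}\pi\,\Gamma(\frac56)^2}\int_0^\infty u^3e^{-\pi u}\,|\Gamma(\tfrac56+iu)|^2\,du\approx0.86 .
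\end{equation}
Higher partial waves carry additional powers of $\eta$.

\subsection{Brane Photons and Bulk Gravitons}

Each polarization of a dipole photon obeys $\partial_\rho^2\psi+(\omega^2-2f/r^2)\psi=0$. Tensor-type bulk gravitons obey the massless 6D scalar equation with $\ell\geq2$~\cite{KI}. For them we take $\ell=2$ and let $\psi$ be the radial function multiplied by $(r/r_0)^2$. In the throat, with $\xi=\cosh\chi$, both equations reduce to
\begin{equation}
\partial_\xi\big[(\xi^2-1)\partial_\xi\psi\big]+\Big[\frac{u^2}{\xi^2-1}-\sigma(\sigma+1)\Big]\psi=0,
\end{equation}
where $\sigma(\sigma+1)$ equals $2/9$ for the photon and $10/9$ for the graviton. The ingoing solution is $(\tanh\frac\chi2)^{-iu}\,{}_2F_1(-\sigma,\sigma+1;1-iu;-\sinh^2\frac\chi2)$. At large $\chi$,
\begin{equation}
\psi\to C_\sigma\Big(\frac{1-x}{2\eta}\Big)^{\sigma},\qquad
C_\sigma=\frac{\Gamma(1-iu)\,\Gamma(2\sigma+1)}{\Gamma(\sigma+1)\,\Gamma(\sigma+1-iu)}.
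\end{equation}

In the intermediate region we may set $\omega=\eta=0$. The photon equation becomes $(3x\partial_x+1)[(1-x)^2\,3x\partial_x\psi]=2\psi$, which has three regular singular points. The solutions that behave as $(1-x)^\sigma$ near $x=1$ are
\begin{align}
\psi_\gamma&=x^{-2/3}(1-x)^\sigma\,{}_2F_1\big(\sigma-\tfrac23,\sigma+\tfrac53;2\sigma+2;1-x\big),\\
\psi_{\rm grav}&=x^{-4/3}(1-x)^{2/3}.
\end{align}
At large $r$ each tends to $K(r/r_0)^{l+1}$, with $K$ and $l$ given in Table~\ref{bosons}. Matching to the flat-space solution $\alpha\,\omega r\,j_l(\omega r)$ gives
\begin{equation}
\mathcal T=\frac{4\,(\omega r_0)^{2l+2}\,(2\eta)^{2\sigma}}{[(2l+1)!!]^2K^2\,|C_\sigma|^2}.
\end{equation}
With $n$ degenerate modes, the Bose integral gives the power $P=c\,\eta^{2l+4+2\sigma}/r_0^2$, where
\begin{equation}
c=\frac{n\,3^{2l+4}\,4^\sigma\,\Gamma(\sigma+1)^2}{\pi^2[(2l+1)!!]^2K^2\,\Gamma(2\sigma+1)^2}
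\int_0^\infty u^{2l+2}e^{-\pi u}\,|\Gamma(\sigma+1+iu)|^2\,du .
\end{equation}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Field} & $n$ & $l$ & $\sigma$ & $K$ & $r_0^2P$\\ \hline
Brane photon & 6 & 1 & $\frac{\sqrt{17}-3}{6}$ &
$\frac{\Gamma(2\sigma+2)}{\Gamma(\sigma+8/3)\Gamma(\sigma+1/3)}\approx0.41$ & $\approx5\,\eta^{5+\sqrt{17}/3}$\\ \hline
Tensor graviton & 35 & 3 & $\frac23$ & 1 & $\approx1.5\,\eta^{34/3}$\\ \hline
\end{tabular}
\caption{Bosonic emission from a 6D near-extremal black hole.}
\label{bosons}
\end{table}

\subsection{The Cooling Law}

Light fermions dominate the Standard Model emission at small $\eta$, because $14/3<5+\sqrt{17}/3$. For $N$ Weyl fields lighter than $T$, and no light brane scalars, the equation $dE/dt=-NP_F$ integrates to
\begin{equation}\label{cool}
\eta(t)^{-8/3}=\eta(0)^{-8/3}+\frac{t}{t_c},\qquad
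t_c=\frac{3M_0r_0^2}{8Nc_F}\approx350\,{\rm s}\;\frac3N\Big(\frac{M_0}{\rm g}\Big)^{5/3}.
\end{equation}
Since $\tau_S\sim M_0r_0^2$ and $\beta\sim S\eta^2$, the time in which brane emission halves the temperature is
\begin{equation}\label{beta}
t_{\rm cool}\sim\tau_S\,(S/\beta)^{4/3}.
\end{equation}
The exponent $1/2$ of Eq.~\eqref{old} is thus replaced by $4/3$, and the black hole still exists at the end of this time.

Equation \eqref{cool} also bounds the energy that remains to be radiated, whatever the initial value of $\beta$:
\begin{equation}
E/M_0\leq\tfrac12\,(t_c/t)^{3/4}.
\end{equation}
Further emission channels only strengthen this bound. For $M_0=10^{-5}$ g and three neutrinos, it is about $2\times10^{-5}$ after one second and $4\times10^{-15}$ after $10^{13}$ s, near recombination. These formulas require $T$ to exceed both the fermion masses and the ambient temperature. They also require $\eta\gg1/S$, below which quantum fluctuations of the throat become important~\cite{Brown}.

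A black hole that has left the brane cannot emit Standard Model particles. The tensor gravitons alone then show that it reaches a given $\eta$ within a time
\begin{equation}\label{bulkcool}
t\lesssim0.07\,M_0r_0^2\,\eta^{-28/3}.
\end{equation}
For the lifetime we need only the fact that this is a power law. The same matching, with $\sigma=2/d$, gives a power law in every $D\geq5$.

\section{Lifetime and Mass Window of Charged Black Holes}

\subsection{Lifetime in $D$ Dimensions}

We define the lifetime $\tau$ as the time needed to lose half of the charge. Consider a black hole with $B_0\gg1$ and any initial $\eta$. Its evolution has two stages.

In the first stage it cools. The graviton power is $r_+^{-2}$ times a positive function of $\eta$, which approaches the Schwarzschild constant at large $\eta$ and a power at small $\eta$. For $r_+\geq2r_0$, each halving of $r_+$ towards $2r_0$ therefore takes a time $O\big(M_0r_0^2(r_+/r_0)^{d+2}\big)$. The remaining descent to $\eta=B_0^{-2}$ takes at most $M_0r_0^2$ times a power of $B_0$. Each emitted particle removes a fraction $zm/M_0$ of the charge, so Eq.~\eqref{ratebound} gives
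\begin{equation}
\frac{|\Delta Q|}{Q}\leq(\text{a power of }B_0)\times e^{-B_0}.
\end{equation}
This holds uniformly in the initial mass, because the factor $e^{-B_0r_+/r_0}$ makes the sum over large radii converge.

In the second stage the black hole stays cold. Emitting a charged particle raises $E$ by $zm-\omega<zm$, so the heating power is at most $zm\Gamma$. This is exponentially smaller than the neutral power at $\eta=B_0^{-2}$, and $\eta$ cannot climb back above that value. The barrier of the dominant modes lies at $y\sim B_0^{-1}\gg\eta$, so the extremal rate applies and
\begin{equation}
\frac{dM_0}{dt}=-zm\,\Gamma_0 .
\end{equation}
Because $B_0\propto M_0^{1/d}$, the integral $\int dM_0/(zm\Gamma_0)$ is dominated by its upper end and equals $d\,M_0/(zmB_0\Gamma_0)$ at leading order. Using Eqs.~\eqref{M0}, \eqref{B0} and \eqref{Gamma0}, this is
\begin{equation}\label{life}
\boxed{\;\tau_0=\frac{2\pi(d+1)^2M_*^{d+1}}{g\,z\,s\,m^2r_0}
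\Big(\frac{4\pi^2r_0}{d\,ms}\Big)^{\frac{d+1}{2}}e^{B_0}\;}
\end{equation}

We conclude that, at leading order, \emph{every black hole of charge $Q$ lives at least as long as $\tau_0(Q)$, whatever its initial mass}. The lifetime equals $\tau_0$ whenever the initial neutral evaporation time, of order $Mr_+^2$, is short in comparison. In particular, it does not depend on $\beta$.

\subsection{6D and 5D Black Holes}

For $D=6$ and $g=4$, Eq.~\eqref{life} becomes
\begin{equation}\label{life6}
\tau_0=\frac{128\pi^5}{9\,zs^3}\Big(\frac{M_*}{m}\Big)^4r_0\,e^{B_0},\qquad
B_0=\frac{wm}{M_*}\Big(\frac{\pi M_0}{36M_*}\Big)^{1/3}.
\end{equation}
A cold black hole has mass $M_0$, so the condition $\tau_0\geq t_0$ is a bound on its present mass:
\begin{equation}\label{Mmin}
M\geq M_{\min}=\frac{36}{\pi}\,M_*\Big(\frac{B_{\min}M_*}{wm}\Big)^3,\qquad
B_{\min}\,e^{B_{\min}}=\frac{3\,zs^3w}{64\pi^4}\,\frac{m^5t_0}{M_*^4}.
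\end{equation}
Table~\ref{thresholds} gives some values. They are insensitive to the prefactor: changing it by a factor of ten shifts $M_{\min}$ by less than $10\%$.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$m$ & $z$ & $B_{\min}$ & $M_*r_0$ & $M_{\min}$\\ \hline
10 TeV & $5/4$ & 92.0 & 88 & $1.3\times10^{-12}$ g\\
5 TeV & $5/4$ & 88.6 & 169 & $9.1\times10^{-12}$ g\\
1 TeV & $5/4$ & 80.6 & 770 & $8.6\times10^{-10}$ g\\
1 TeV & 10 & 88.1 & $8.4\times10^3$ & $1.1\times10^{-6}$ g\\ \hline
\end{tabular}
\caption{Survival thresholds of charged 6D black holes without memory burden, for $M_*=10$ TeV. In the first row the charged particle is at the cutoff.}
\label{thresholds}
\end{table}

The approximations hold even for the lightest entry. That black hole has $S\approx10^{10}$ and carries $6\times10^7$ units of charge, so the backreaction of one emission is negligible. Higher-derivative operators with coefficients of order one give relative corrections to the action of order $(M_*r_0)^{-2}\sim10^{-4}$. The two stages are also widely separated. In units of $M_0r_0^2$, cooling to $\eta=1/B_0$ takes about $3\times10^4$ on the brane and at most $2\times10^{17}$ in the bulk, whereas $\tau_0\approx10^{34}$.

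Equation \eqref{Mmin} also identifies a condition that is absent from Eq.~\eqref{old}. For $z=5/4$, a one-gram black hole survives only if $m\gtrsim0.5$ GeV. If the same $U(1)$ has charged states at the Kaluza--Klein scale, a possibility mentioned in~\cite{LP}, then $mr_0\ll1$ for sub-gram black holes and there is no exponential protection.

For one dark dimension we set $d=2$, $g=2$ and $M_*=10^{10}$ GeV in Eq.~\eqref{life}. With $m=M_*$ and $z=5/4$, we find $B_{\min}\approx109$ and $M_{\min}\approx5\times10^{-9}$ g. The earlier estimate was $10^5\sqrt\beta$ g~\cite{AALne,LP}.

\subsection{Memory Burden Effect}

Suppose, as in~\cite{LP}, that all emission rates are divided by $S^p$. This rescales time along the same evolution, so $\tau=S^p\tau_0$. In six dimensions $S=(27/\pi)(B_0M_*/wm)^4$, and the second relation in Eq.~\eqref{Mmin} becomes
\begin{equation}
B_{\min}+\ln B_{\min}+p\ln\Big[\frac{27}{\pi}\Big(\frac{B_{\min}M_*}{wm}\Big)^4\Big]
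=\ln\Big[\frac{3\,zs^3w}{64\pi^4}\,\frac{m^5t_0}{M_*^4}\Big].
\end{equation}
For $m=M_*$ and $z=5/4$ the right-hand side is $96.5$, and we obtain:
\begin{itemize}
\item $p=1$: $B_{\min}=70.3$ and $M_{\min}=5.7\times10^{-13}$ g.
\item $p=2$: $B_{\min}=51.3$ and $M_{\min}=2.2\times10^{-13}$ g.
\end{itemize}
In Eq.~\eqref{old}, going from $p=0$ to $p=2$ lowers the threshold by more than ten orders of magnitude. Here it lowers the threshold by a factor of six, because the lifetime is already exponential in the radius.

\section{Summary of Results and Discussion}

We have followed a charged higher-dimensional black hole from an arbitrary initial temperature to its discharge. The inequality \eqref{bound} ensures that it retains its charge while cooling. The distance from extremality controls the cooling time \eqref{beta}, and the charge alone controls the lifetime \eqref{life}. Table~\ref{summary} compares the resulting 6D thresholds with earlier ones.

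\begin{table}[htbp]
\centering
\begin{tabular}{l|l|l}
\textbf{Scenario} & \textbf{Lifetime scaling} & \textbf{Threshold}\\ \hline
Neutral, $p=0$~\cite{TwoDark} & $M^{5/3}$ & $10^8$ g\\
Near-extremal, $p=0$~\cite{LP} & $\beta^{-1/2}M^{7/3}$ & $\beta^{3/14}$ g\\
Neutral, $p=2$~\cite{EK1} & $M^{13/3}$ & $10^{-10}$ g\\
Near-extremal, $p=2$~\cite{LP} & $\beta^{-1/2}M^5$ & $10^{-10.5}$ g at $\beta=1$\\ \hline
Charged, $p=0$, any $\beta$ (this work) & $M^{1/3}e^{B_0}$ & $1.3\times10^{-12}$ g\\
Charged, $p=2$, any $\beta$ (this work) & $M^{3}e^{B_0}$ & $2.2\times10^{-13}$ g
\end{tabular}
\caption{Survival thresholds of 6D PBHs for a fundamental scale of 10 TeV. The last two rows use $m=M_*$ and $z=5/4$, with $B_0\propto M^{1/3}$. The earlier entries are order-of-magnitude estimates in their authors' conventions.}
\label{summary}
\end{table}

Without memory burden, the threshold falls by up to twelve orders of magnitude relative to Eq.~\eqref{old} at $\beta\sim1$. Tuning $\beta$ in that estimate cannot close the gap. A semiclassical temperature requires $\beta\gtrsim1/S$, which limits it to $M\gtrsim M_*(M_*t_0)^{1/3}\approx3\times10^{-5}$ g. For the first two entries of Table~\ref{thresholds}, the threshold also lies below the memory burden values quoted in~\cite{EK1,LP}. The price is a bulk $U(1)$ with no light charged states.

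The result has three limitations. First, the rates are leading-order semiclassical results, although the inequality \eqref{bound} is exact. The lightest black holes on the brane eventually reach $\eta\sim1/S$, where Eq.~\eqref{cool} stops applying. Each charged emission leaves behind an energy $\epsilon\sim1/r_0$, which exceeds the quantum scale of the throat by a factor of order $S$. We therefore expect the discharge rate to be unchanged, but we have not computed this correction.

Second, we have not included rotation, and we have not given a mechanism that produces the required charges and abundance.

Third, survival is necessary for a dark matter candidate but is not sufficient. Capture by neutron stars strongly constrains long-lived micro black holes that accrete brane matter~\cite{EK2}, and may exclude ours if they remain on the brane. A bulk charge does not tie a black hole to the brane, and that bound would have to be recomputed for a bulk population. Mergers of oppositely charged black holes provide a further test~\cite{BO}, since the remnant can be hot and carry too little charge to satisfy Eq.~\eqref{Mmin}.

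\end{document}
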